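\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,mathtools}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\vf}{{\mathbf f}}
\newcommand{\vh}{{\mathbf h}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Di}{Dist}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{dfn}{Definition}
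\newtheorem*{rmk}{Remark}

\begin{document}
\title[A Tensor Embedding]{Higher Deformations of Lie Algebra Representations via a Tensor Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westaway answered a question of Friedlander and Parshall by deforming the distribution algebras of the higher Frobenius kernels of an algebraic group $G$. We give a short proof of his theorem, valid for every affine algebraic group. It consists of embedding the higher universal enveloping algebra in $\Di(G)\otimes U(\fg^{(r)})$, where its $p$-centre becomes the ordinary $p$-centre of the second factor. The Steinberg decomposition of the irreducible modules, and their classification for $SL_2$, follow from the same embedding.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G$ be an affine algebraic group over an algebraically closed field of characteristic $p>0$, with Lie algebra $\fg$. The reduced enveloping algebras $U_\chi(\fg)$, $\chi\in\fg^*$, all have dimension $p^{\dim G}$, and between them they carry every irreducible $\fg$-module. The one at $\chi=0$ is the distribution algebra of the first Frobenius kernel $G_{(1)}$. In their study of this family \cite{FP1,FP2}, Friedlander and Parshall recorded a question of Humphreys: is there a family which plays the same role for the higher Frobenius kernels?

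Westaway showed in \cite{West1} that there is. He defines by generators and relations an algebra $U^{[r]}(G)$, which Kaneda and Ye had earlier presented differently \cite{KY}. His main result, for reductive $G$, is that $U^{[r]}(G)$ has a Poincar\'e--Birkhoff--Witt (PBW) basis and is free of rank $p^{(r+1)\dim G}$ over a central polynomial subalgebra. Its central reductions $U^{[r]}_\chi(G)$ carry all the irreducible modules, and $U_0^{[r]}(G)\cong\Di(G_{(r+1)})$. We reprove this as Theorems~\ref{PBW} and~\ref{main}. We also reprove the two principal results of \cite{West1} on representations: the tensor decomposition of irreducible modules (Theorem~\ref{Steinberg}, in the stronger form of \cite{West2}) and the classification for $SL_2$ (Theorem~\ref{Class}).

In \cite{West1}, the basis comes from a $\mathbb Z_{(p)}$-form of a complex enveloping algebra, and both the basis and the centrality depend on commutator formulas for divided powers in rank two. The sequel \cite{West2} treats all affine groups. It obtains the basis from the theory of cleft Hopf--Galois extensions, and it obtains centrality, following an idea of Topley, by embedding $G$ in $GL_m$ and quoting the reductive case. The tensor decomposition is completed there by Clifford theory for Hopf algebras. Boixeda Alvarez \cite{BA} gave a short proof of the decomposition for semisimple groups, taking the structure of $U^{[r]}(G)$ as known. Related structural results are available in Berthelot's theory of partial divided powers \cite{Ber}: see \cite{HS} for a PBW theorem for arithmetic distribution algebras, and \cite{GLQ} for the centre of the ring of differential operators of higher level.

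Our proof rests on one homomorphism. If $F$ denotes the $r$-th Frobenius map, it is
$$\Phi\colon U^{[r]}(G)\longrightarrow \Di(G)\otimes U(\fg^{(r)}),\qquad \delta\longmapsto \delta\otimes 1+1\otimes F(\delta)\quad\text{for }\delta\in\Di^+_{p^r}(G).$$
It exists because the defining relations only involve degrees in which $U(\fg^{(r)})$ and $\Di(G^{(r)})$ agree. Its leading terms show at once that it is injective and that the PBW monomials are independent. Finally, the two summands above commute, so $\Phi$ sends Westaway's element $\delta^{\otimes p}-\delta^p$ to $1\otimes(x^p-x^{[p]})$, where $x=F(\delta)$. This element is central by the classical theory. The structure theorem therefore needs no root system, no lifting to characteristic zero and no Hopf--Galois theory, and no result of \cite{West1,West2} is assumed.

The ingredients of $\Phi$ are not new. Once $U^{[r]}(G)$ is known to be a Hopf algebra, $\Phi$ is its comultiplication followed by two quotient maps from \cite{West1}. It thus underlies the coaction used in \cite{West2} and the tensor product modules of \cite{West1,BA}. The filtration argument which shows that the monomials span is the usual one, and appears in \cite[Section 3]{West2}. What we have not found in the literature is the injectivity of $\Phi$, or its use as the starting point of the theory.

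Section~\ref{sec2} fixes notation and collects standard facts about distributions. The embedding and the main theorem are in Section~\ref{sec3}. Section~\ref{sec4} derives the Steinberg decomposition, and Section~\ref{sec5} treats $SL_2$.

\section{Preliminaries}\label{sec2}

Throughout, $\bK$ is an algebraically closed field of characteristic $p>0$, and $G$ is a (smooth) affine algebraic group of dimension $n$ over $\bK$. We fix $r\geq0$ and put $q=p^r$.

\subsection{Distribution Algebras}\label{sec2.1}

Our reference is \cite[I.7, I.9]{Jan}. Write the completed local ring of $G$ at the identity as $\bK[[t_1,\ldots,t_n]]$. Its continuous dual is the cocommutative Hopf algebra $D\coloneqq\Di(G)$. Let $\delta_a$, for $a\in\bN^n$, be the basis of $D$ dual to the monomials $t^a$, so that $\delta_0=1$. The space $D_k\coloneqq\Di_k(G)$ is spanned by the $\delta_a$ with $|a|\leq k$, and $D_k^+$ by those with $0<|a|\leq k$. The subalgebra $\Di(G_{(s)})$ is spanned by the $\delta_a$ with all $a_i<p^s$. We have
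\begin{equation}\label{dual}
\Delta(\delta_a)=\sum_{b+c=a}\delta_b\otimes\delta_c,\qquad\qquad \delta_a\delta_b\in\binom{a+b}{a}\delta_{a+b}+D_{|a|+|b|-1}.
\end{equation}
The first formula is dual to $t^bt^c=t^{b+c}$. The second holds because the group law sends $t_i$ to $t_i\otimes1+1\otimes t_i$ plus terms of higher degree.

Let $d_{i,s}$ be the basis element dual to $t_i^{p^s}$, and let $y_{i,s}\in\gr D$ be its symbol, of degree $p^s$.

\begin{lemma}\label{grD}
The algebra $\gr D$ is the commutative algebra on the generators $y_{i,s}$ ($1\leq i\leq n$, $s\geq 0$) with relations $y_{i,s}^p=0$. The algebra $\Di(G_{(s)})$ has as a basis the ordered monomials in the $d_{i,j}$, $j<s$, with exponents less than $p$. If $\delta\in D_k^+$ with $k\geq1$, then $\delta^p\in D^+_{pk-1}$.
\end{lemma}

\begin{proof}
By (\ref{dual}), $\gr D$ is commutative. By (\ref{dual}) and Lucas' theorem, $y_{i,s}^p=0$, and if $a_i=\sum_s a_{i,s}p^s$ is the expansion of $a_i$ in base $p$, then $\prod y_{i,s}^{a_{i,s}}$ is $\prod a_{i,s}!$ times the symbol of $\delta_a$. This gives the first two claims. The third follows because every element of positive degree in $\gr D$ has $p$-th power zero.
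\end{proof}

\subsection{The Frobenius Morphism}\label{sec2.2}

Let $F\colon G\to G'\coloneqq G^{(r)}$ be the $r$-th Frobenius morphism. It identifies the completed local ring of $G'$ with $\bK[[t_1^q,\ldots,t_n^q]]$. We use primes for the objects attached to $G'$ and the parameters $t_i^q$; in particular $\fg'=\Lie(G')=\fg^{(r)}$. The induced Hopf algebra map $F\colon D\to D'$ is restriction of functionals, so
\begin{equation}\label{frob}
F(\delta_{qb})=\delta'_b,\qquad\qquad F(\delta_a)=0\quad\text{if }a\notin q\bN^n.
\end{equation}
Hence $F$ maps $D_q^+$ onto $\fg'$. For $\delta\in D_q^+$ we write $\bar\delta\coloneqq F(\delta)\in\fg'$. The elements $x_i\coloneqq\overline{d_{i,r}}$ form a basis of $\fg'$.

If $G$ is reductive, we identify $G'$ with $G$ by means of the split $\bF_p$-form, and take for the $t_i$ the standard coordinates on the big cell. In the notation of \cite{West1}, the $d_{i,s}$ are then the elements $\ve_\alpha^{(p^s)}$ and $\binom{\vh_t}{p^s}$, and the $x_i$ are the $\ve_\alpha$ and $\vh_t$.

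\subsection{Universal Enveloping Algebras}\label{sec2.3}

We use two classical facts about $U(\fg')$; see \cite{Jan2}. One is the PBW theorem. The other is that the map $\fg'\to U(\fg')$, $x\mapsto x^p-x^{[p]}$, is $p$-semilinear with central image. For $\chi\in(\fg')^*$, the algebra $U_\chi(\fg')$ is the quotient of $U(\fg')$ by the relations $x^p-x^{[p]}=\chi(x)^p$.

Let $\pi\colon U(\fg')\to D'$ be the Hopf algebra map extending the inclusion of $\fg'$. By the definition of the $p$-structure, $\pi(x^p)=\pi(x^{[p]})$ for $x\in\fg'$. By (\ref{dual}), $\pi(x_1^{b_1}\cdots x_n^{b_n})$ equals $b_1!\cdots b_n!\,\delta'_b$ modulo $D'_{|b|-1}$. Therefore
\begin{equation}\label{low}
\pi\colon U(\fg')_{\leq k}\longrightarrow D'_k\quad\text{is bijective for }k<p.
\end{equation}

\section{The Algebra $U^{[r]}(G)$}\label{sec3}

\subsection{Definitions}\label{sec3.1}

The following definitions are those of \cite[3.2, 5.1]{West1}. We use a tilde to separate a distribution from the generator it names.

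\begin{dfn}
The {\em higher universal enveloping algebra} $\cU=U^{[r]}(G)$ is generated by elements $\tilde\delta$ depending linearly on $\delta\in D_{pq-1}$, with $\tilde1=1$. The relations, for $\delta\in D_i^+$ and $\mu\in D_j^+$ with $i,j\geq 1$, are
$$\mathrm{(i)}\quad\tilde\delta\tilde\mu=\widetilde{\delta\mu}\quad\text{if }i+j<pq,\qquad\qquad\mathrm{(ii)}\quad[\tilde\delta,\tilde\mu]=\widetilde{[\delta,\mu]}\quad\text{if }i+j\leq pq.$$
For $\delta\in D_q^+$ and $\chi\in(\fg')^*$ we set
$$\xi(\delta)\coloneqq\tilde\delta^{\,p}-\widetilde{\delta^p},\qquad\qquad \cU_\chi=U_\chi^{[r]}(G)\coloneqq\cU\big/\big\langle\,\xi(\delta)-\chi(\bar\delta)^p\ \big|\ \delta\in D_q^+\big\rangle.$$
\end{dfn}

The element $\xi(\delta)$ makes sense by Lemma~\ref{grD}. We give $\cU$ the smallest algebra filtration in which $\tilde\delta$ has degree at most $k$ whenever $\delta\in D_k$.

\subsection{The Embedding}\label{sec3.2}

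Put $A\coloneqq D\otimes U(\fg')$, and filter it by giving $\fg'$ degree $q$:
$$A_m\coloneqq\sum_{j+qk\leq m}D_j\otimes U(\fg')_{\leq k}.$$
Then $\gr A=\gr D\otimes S(\fg')$ is commutative, so $[A_i,A_j]\subset A_{i+j-1}$.

\begin{lemma}\label{key}
There is a homomorphism of filtered algebras $\Phi\colon\cU\to A$ such that, for all $\delta\in D_q^+$,
\begin{equation}\label{Phi}
\Phi(\tilde\delta)=\delta\otimes1+1\otimes\bar\delta\qquad\text{and}\qquad\Phi(\xi(\delta))=1\otimes(\bar\delta^{\,p}-\bar\delta^{[p]}).
\end{equation}
\end{lemma}

\begin{proof}
Consider the algebra homomorphisms
$$\psi\coloneqq(\Id\otimes F)\Delta\colon D\to D\otimes D',\qquad\qquad\rho\coloneqq\Id\otimes\pi\colon A\to D\otimes D'.$$
If $m<pq$, only terms with $k<p$ occur in $A_m$. So (\ref{low}) shows that $\rho$ is injective on $A_{pq-1}$, and that $\rho(A_m)=\sum_{j+qk\leq m}D_j\otimes D'_k$ for $m<pq$. By (\ref{dual}) and (\ref{frob}),
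\begin{equation}\label{psi}
\psi(\delta_a)=\sum_{c+qb=a}\delta_c\otimes\delta'_b,
\end{equation}
so $\psi(D_m)\subset\rho(A_m)$ for $m<pq$. Hence there is a unique linear map $\phi\colon D_{pq-1}\to A_{pq-1}$ with $\rho\phi=\psi$, and it satisfies $\phi(1)=1$ and $\phi(D_m)\subset A_m$.

Let $\delta\in D_i^+$ and $\mu\in D_j^+$. The elements
$$\phi(\delta)\phi(\mu)-\phi(\delta\mu)\quad(i+j<pq),\qquad\qquad[\phi(\delta),\phi(\mu)]-\phi([\delta,\mu])\quad(i+j\leq pq)$$
lie in $A_{pq-1}$. They are killed by $\rho$, since $\psi$ is multiplicative, and so they are zero. Thus $\tilde\delta\mapsto\phi(\delta)$ defines a filtered homomorphism $\Phi$.

Now let $\delta\in D_q^+$. Then (\ref{psi}) gives $\phi(\delta)=\delta\otimes1+1\otimes\bar\delta$. The summands commute, so
$$\phi(\delta)^p=\delta^p\otimes1+1\otimes\bar\delta^{\,p}.$$
The element $\delta^p\otimes1+1\otimes\bar\delta^{[p]}$ lies in $A_{pq-1}$ and has the same image under $\rho$ as $\phi(\delta)^p$, namely $\psi(\delta^p)$. It is therefore $\phi(\delta^p)$. Subtracting gives the second formula.
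\end{proof}

Let $R$ be the commutative graded algebra with generators $Y_{i,s}$ of degree $p^s$, for $1\leq i\leq n$ and $0\leq s\leq r$, and with relations $Y_{i,s}^p=0$ for $s<r$.

\begin{theorem}\label{PBW}
The map $\Phi$ is injective, and sending $Y_{i,s}$ to the symbol of $\tilde d_{i,s}$ gives an isomorphism $R\cong\gr\cU$. Consequently, for any ordering of the elements $\tilde d_{i,s}$ with $s\leq r$, the ordered monomials in which the exponent of $\tilde d_{i,s}$ is less than $p$ whenever $s<r$ form a basis of $\cU$.
\end{theorem}

\begin{proof}
The images of the natural maps $\gr_kD\to\gr_k\cU$, for $k<pq$, generate $\gr\cU$. By (i), these maps respect products of total degree less than $pq$. So Lemma~\ref{grD} shows that the symbols of the $\tilde d_{i,s}$ with $s\leq r$ generate $\gr\cU$, and that those with $s<r$ have $p$-th power zero. They commute by (ii), as $2q\leq pq$. We obtain a surjection $R\to\gr\cU$.

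By (\ref{Phi}), the composite $R\to\gr\cU\to\gr A=\gr D\otimes S(\fg')$ is given by
$$Y_{i,s}\mapsto y_{i,s}\otimes1\quad(s<r),\qquad\qquad Y_{i,r}\mapsto y_{i,r}\otimes1+1\otimes x_i.$$
After we set $y_{i,s}=0$ for all $s\geq r$, this becomes an isomorphism from $R$ to $\big(\bK[y_{i,s}\,|\,s<r]/\langle y_{i,s}^p\rangle\big)\otimes S(\fg')$. So the composite is injective. It follows that $R\cong\gr\cU$, and that $\gr\Phi$, hence also $\Phi$, is injective.
\end{proof}

For reductive $G$, a suitable ordering gives the basis of \cite[Proposition 3.3.2]{West1}.

By (\ref{Phi}) and Lemma~\ref{grD}, $\Phi$ maps the subalgebra generated by the $\tilde d_{i,s}$ with $s<r$ isomorphically onto $\Di(G_{(r)})\otimes1$. We identify this subalgebra with $H\coloneqq\Di(G_{(r)})$. For the same reasons, $\Phi(\cU)\subset\Di(G_{(r+1)})\otimes U(\fg')$, and composing $\Phi$ with the counit of either factor gives surjections
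$$\varpi\colon\cU\to\Di(G_{(r+1)}),\quad\tilde\delta\mapsto\delta,\qquad\qquad\Upsilon\colon\cU\to U(\fg'),\quad\tilde\delta\mapsto\bar\delta\qquad\quad(\delta\in D_q^+).$$
When $r=0$, the map $\Upsilon$ carries our basis to the usual PBW basis, so $U^{[0]}(G)=U(\fg)$ and $U_\chi^{[0]}(G)=U_\chi(\fg)$.

The next corollary is not needed for the main theorem.

\begin{cor}\label{Hopf}
The map $\Phi$ identifies $\cU$ with a Hopf subalgebra of $A$, whose coalgebra structure and antipode extend those of $D_{pq-1}$. The Hopf subalgebra $H$ is normal, $\varpi$ and $\Upsilon$ are Hopf algebra maps, and $\Phi=(\varpi\otimes\Upsilon)\Delta$.
\end{cor}

\begin{proof}
Both $\rho$ and $\psi$ are Hopf algebra maps, the latter because $D$ is cocommutative. Since $\rho$ is injective on the antipode-stable subcoalgebra $A_{pq-1}$, the map $\phi$ respects comultiplication, counit and antipode. Its image generates $\Phi(\cU)$, which proves the first claim. The subalgebra $H\otimes1$ is normal even in $A$, as $G_{(r)}$ is normal in $G$. The remaining claims hold for any Hopf algebra map into a tensor product.
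\end{proof}

\subsection{Centres and Deformation Algebras}\label{sec3.3}

Put $\xi_i\coloneqq\xi(d_{i,r})$, and let $Z$ be the subalgebra of $\cU$ generated by the image of $\xi$. An element $g\in G$ acts on $(\fg')^*$ through the coadjoint action of $F(g)$.

\begin{theorem}\label{main}
Let $G$ be an affine algebraic group of dimension $n$.
\begin{enumerate}
\item The map $\xi$ is $p$-semilinear, its image is central in $U^{[r]}(G)$, and $\xi(\delta)$ depends only on $\bar\delta$.
\item The algebra $Z$ is the polynomial ring $\bK[\xi_1,\ldots,\xi_n]$, and $U^{[r]}(G)$ is a free $Z$-module of rank $p^{(r+1)n}$. A basis is given by the ordered monomials in the $\tilde d_{i,s}$, $s\leq r$, with all exponents less than $p$. In particular, $U^{[r]}(G)$ is a finite module over its centre, and the centre is a finitely generated algebra.
\item The same monomials form a basis of each $U_\chi^{[r]}(G)$. This algebra has dimension $p^{(r+1)n}$ and contains $\Di(G_{(r)})$. Moreover $U_0^{[r]}(G)\cong\Di(G_{(r+1)})$, and $U_\chi^{[r]}(G)\cong U^{[r]}_{g\cdot\chi}(G)$ for all $g\in G$.
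\item Every irreducible $U^{[r]}(G)$-module is a $U_\chi^{[r]}(G)$-module for exactly one $\chi$, and has dimension at most $p^{(r+1)n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The element $\Phi(\xi(\delta))=1\otimes(\bar\delta^{\,p}-\bar\delta^{[p]})$ is central in $A$ and is a $p$-semilinear function of $\bar\delta$, and $\Phi$ is injective.

(2) By (1), if $\bar\delta=\sum c_ix_i$ then $\xi(\delta)=\sum c_i^p\xi_i$, so the $\xi_i$ generate $Z$. The symbol of $\xi_i$ is $Y_{i,r}^p$. The algebra $R$ is free over the polynomial ring $\bK[Y_{1,r}^p,\ldots,Y_{n,r}^p]$, on the monomials with all exponents less than $p$. Lifting this from $\gr\cU$ to $\cU$ gives the first two statements. The centre is a submodule of the Noetherian $Z$-module $\cU$, which gives the last.

(3) We have $\cU_\chi=\cU/\fm_\chi\cU$, where $\fm_\chi$ is the maximal ideal of $Z$ generated by the $\xi_i-\chi(x_i)^p$. So (2) gives the basis, and this basis contains a basis of $H$. The surjection $\varpi$ kills every $\xi(\delta)$ by (\ref{Phi}), so it induces a surjection $\cU_0\to\Di(G_{(r+1)})$ between algebras of the same dimension. Finally, $\Ad(g)$ is an automorphism of the filtered Hopf algebra $D$. It induces an automorphism of $\cU$ taking $\xi(\delta)$ to $\xi(\Ad(g)\delta)$. Since $F\circ\Ad(g)=\Ad(F(g))\circ F$, this automorphism takes $\fm_\chi$ to $\fm_{g\cdot\chi}$.

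(4) An irreducible module $M$ is cyclic, so it is a non-zero finitely generated $Z$-module. By Nakayama's lemma, $\fm M\neq M$ for some maximal ideal $\fm$ of $Z$. As $\fm M$ is a submodule, it is zero, and this determines $\fm$. By the Nullstellensatz, $\fm=\fm_\chi$ for a unique $\chi$. Then $M$ is a quotient of $\cU_\chi$.
\end{proof}

\section{Representation Theory}\label{sec4}

\subsection{Steinberg Decomposition}\label{sec4.1}

If $P$ is a $\Di(G_{(r+1)})$-module and $V$ is a $U(\fg')$-module, then $\cU$ acts on $P\otimes V$ through the homomorphism
$$\Phi_P\colon\cU\xrightarrow{\ \Phi\ }\Di(G_{(r+1)})\otimes U(\fg')\longrightarrow\End(P)\otimes U(\fg').$$
By Corollary~\ref{Hopf}, this is the tensor product of the pullbacks of $P$ and $V$ along $\varpi$ and $\Upsilon$. By (\ref{Phi}), when $P\neq0$ it is a $\cU_\chi$-module if and only if $V$ is a $U_\chi(\fg')$-module.

\begin{prop}\label{matrix}
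Suppose that $P$ is irreducible as an $H$-module, with annihilator $\fa\subset H$. Then $\Phi_P$ is surjective, and its kernel is $\fa\cU=\cU\fa$.
\end{prop}

\begin{proof}
Write $z^b=\tilde d_{1,r}^{\,b_1}\cdots\tilde d_{n,r}^{\,b_n}$ and $x^b=x_1^{b_1}\cdots x_n^{b_n}$. By Theorem~\ref{PBW}, the $z^b$ form a basis of $\cU$ as a left $H$-module. Let $\eta\in H$ act on $P$ as $\eta_P$. Then $\Phi_P(\eta)=\eta_P\otimes1$, and (\ref{Phi}) gives
$$\Phi_P(\eta z^b)\in\eta_P\otimes x^b+\End(P)\otimes U(\fg')_{\leq|b|-1}.$$
By Burnside's theorem, $\eta\mapsto\eta_P$ induces an isomorphism $H/\fa\cong\End(P)$. So $\Phi_P$ induces a triangular, hence bijective, map from $\cU/\fa\cU=\bigoplus_b(H/\fa)z^b$ to $\bigoplus_b\End(P)\otimes x^b$. The $z^b$ are also a basis of $\cU$ as a right $H$-module, and the same argument shows that the kernel is $\cU\fa$.
\end{proof}

We write $\Irr$ for the set of isomorphism classes of irreducible modules.

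\begin{theorem}\label{Steinberg}
Suppose that every irreducible $\Di(G_{(r)})$-module extends to $\Di(G_{(r+1)})$, and fix one extension of each. Then, for every $\chi$, the assignment $(P,V)\mapsto P\otimes V$ is a bijection
$$\Irr(\Di(G_{(r)}))\times\Irr(U_\chi(\fg'))\longrightarrow\Irr(U_\chi^{[r]}(G)).$$
The inverse sends $M$ to $(P,\Hom_H(P,M))$, where $P$ is any irreducible $H$-submodule of $M$.
\end{theorem}

\begin{proof}
Since $\Phi_P$ is surjective, the submodules of $P\otimes V$ are exactly the $P\otimes W$ for submodules $W\subset V$. So $P\otimes V$ is irreducible when $V$ is. Its restriction to $H$ is a sum of copies of $P$, so it determines $P$. It then determines $V=\Hom_H(P,P\otimes V)$, on which $U(\fg')$ acts through the isomorphism $\cU/\fa\cU\cong\End(P)\otimes U(\fg')$.

Conversely, let $M$ be an irreducible $\cU_\chi$-module, and let $P\subset M$ be an irreducible $H$-submodule with annihilator $\fa$. Then $M=\cU P$, so $\fa M=\fa\cU P=\cU\fa P=0$. Hence $M$ is an irreducible module over the matrix algebra $\End(P)\otimes U(\fg')$. It is therefore $P\otimes V$ for an irreducible $U(\fg')$-module $V$, and $V$ is a $U_\chi(\fg')$-module by (\ref{Phi}).
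\end{proof}

The hypothesis is trivial for $r=0$. For $r\geq1$ it holds when $G$ is connected reductive, with maximal torus $T$, and satisfies assumption (R) of \cite{West1}. This asks that $X(T)/qX(T)$ have a set of representatives $\nu$ with $0\leq\langle\nu,\alpha^\vee\rangle<q$ for all simple roots $\alpha$. Indeed, the irreducible $G$-modules $L(\nu)$ for these $\nu$ restrict to a complete list, without repetition, of the irreducible $G_{(r)}$-modules \cite[II.3.10, II.3.15]{Jan}. The same fact is used in \cite{West1,West2,BA}.

\begin{rmk}
In \cite[Theorem 7.1.2]{West1}, an element $u\in\cU$ acts on $\varphi\in\Hom_H(P,M)$ by $(u\varphi)(v)=\sum u_{(1)}\varphi(S(u_{(2)})v)$. If $M=P\otimes V$ and $\varphi(v)=v\otimes w$, cocommutativity gives $(u\varphi)(v)=v\otimes\Upsilon(u)w$. So that action agrees with ours, and Theorem~\ref{Steinberg} contains the theorem cited.
\end{rmk}

\section{Special Linear Group}\label{sec5}

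Let $G=SL_2$ and $p>2$, with standard basis $\ve,\vh,\vf$ of $\fsl_2$. By Theorem~\ref{main}(3) we may replace $\chi$ by a conjugate. Using the trace form and Jordan normal form, we may therefore assume that $\chi(\ve)=0$ and that one of the following holds:
$$\chi(\vf)=0,\ \chi(\vh)\neq0\quad\text{(semisimple)};\qquad\chi(\vf)=1,\ \chi(\vh)=0\quad\text{(nilpotent)};\qquad\chi=0.$$
Put $\Lambda_\chi\coloneqq\{\lambda\in\bK\,|\,\lambda^p-\lambda=\chi(\vh)^p\}$, a set with $p$ elements. The irreducible $H$-modules are the $L(\nu)$ with $0\leq\nu<q$.

\subsection{Teenage Verma Modules}\label{sec5.1}

For $\lambda\in\Lambda_\chi$, the baby Verma module $Z_\chi(\lambda)$ is the $U_\chi(\fsl_2)$-module freely generated by a vector $v_0$ with $\ve v_0=0$ and $\vh v_0=\lambda v_0$. It has basis $v_i=\vf^iv_0$, $0\leq i<p$, and
\begin{equation}\label{baby}
\vh v_i=(\lambda-2i)v_i,\qquad\ve v_i=i(\lambda-i+1)v_{i-1},\qquad\vf v_{p-1}=\chi(\vf)^pv_0.
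\end{equation}

We now recall the higher analogue from \cite[6.4]{West1}, omitting tildes. Let $\widehat B\subset\cU_\chi$ be the subalgebra generated by $H$, $\ve^{(q)}$ and $\binom{\vh}{q}$. For $0\leq\nu<q$ and $\lambda\in\Lambda_\chi$, extend the $H$-module $L(\nu)$ to a $\widehat B$-module $L(\nu)_\lambda$ as follows: $\ve^{(q)}$ acts as zero, and $\binom{\vh}{q}$ acts on the $(\nu-2i)$-weight space as $\lambda+\binom{\nu-2i}{q}$. The next proof shows that this is a module. The {\em teenage Verma module} is
$$Z_\chi^{[r]}(\nu,\lambda)\coloneqq\cU_\chi\otimes_{\widehat B}L(\nu)_\lambda.$$
In \cite{West1} it is written $Z_\chi^{[r]}(N,\lambda_r)$, where $N=L(\nu)$, $\lambda_r(\binom{\vh}{t})=\binom{\nu}{t}$ for $t<q$, and $\lambda_r(\binom{\vh}{q})=\lambda$. The scalar $\sum_{t=0}^q\binom{-2i}{q-t}\lambda_r(\binom{\vh}{t})$ used there equals ours by Vandermonde's identity, because $\binom{\nu}{q}=0$.

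The following identification is also noted in \cite{BA}.

\begin{lemma}\label{teen}
There is an isomorphism of $\cU_\chi$-modules $Z_\chi^{[r]}(\nu,\lambda)\cong L(\nu)\otimes Z_\chi(\lambda)$.
\end{lemma}

\begin{proof}
The elements $\ve^{(q)}$ and $\binom{\vh}{q}$ act on the right-hand side as $\ve^{(q)}\otimes1+1\otimes\ve$ and $\binom{\vh}{q}\otimes1+1\otimes\vh$. The weights of $L(\nu)$ lie between $-\nu$ and $\nu$, so $\ve^{(q)}$ kills $L(\nu)$. Hence $L(\nu)\otimes v_0$ is a $\widehat B$-submodule, with exactly the action prescribed for $L(\nu)_\lambda$. The resulting map $Z_\chi^{[r]}(\nu,\lambda)\to L(\nu)\otimes Z_\chi(\lambda)$ is surjective by Proposition~\ref{matrix}. By Theorem~\ref{main}(3), $\cU_\chi=\sum_{b<p}(\vf^{(q)})^b\widehat B$. So the source has dimension at most $p\dim L(\nu)$, and the map is bijective.
\end{proof}

\subsection{Classification}\label{sec5.2}

We can now recover \cite[Theorem 6.4.1]{West1}.

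\begin{theorem}\label{Class}
Let $\nu,\nu'$ range over $\{0,\ldots,p^r-1\}$, and let $\lambda,\lambda'$ range over $\Lambda_\chi$.
\begin{enumerate}
\item For $\chi\neq0$ semisimple, the $Z_\chi^{[r]}(\nu,\lambda)$ are the irreducible $U_\chi^{[r]}(SL_2)$-modules. They are pairwise non-isomorphic, so they form $p^{r+1}$ isomorphism classes.
\item For $\chi\neq0$ nilpotent, the $Z_\chi^{[r]}(\nu,\lambda)$ are again the irreducible modules. We have $Z_\chi^{[r]}(\nu,\lambda)\cong Z_\chi^{[r]}(\nu',\lambda')$ if and only if $\nu'=\nu$ and $\lambda'\in\{\lambda,-\lambda-2\}$, so they form $p^r(p+1)/2$ isomorphism classes.
\item For $\chi=0$, each $Z_0^{[r]}(\nu,\lambda)$ has a unique irreducible quotient. These quotients are pairwise non-isomorphic, and every irreducible module is one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{teen}, Theorem~\ref{Steinberg} and the description of submodules in its proof, it suffices to prove the corresponding statements for the $U_\chi(\fsl_2)$-modules $Z_\chi(\lambda)$. These are classical \cite[Section 5]{Jan2}, and we include the argument.

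On an irreducible $U_\chi(\fsl_2)$-module, $\ve^p=0$ and $\vh$ has an eigenvector in $\ker\ve$. So the module is a quotient of some $Z_\chi(\lambda)$. The eigenvalues of $\vh$ in (\ref{baby}) are distinct, so each submodule of $Z_\chi(\lambda)$ is spanned by some of the $v_i$.

In case (1), $\lambda\notin\bF_p$, so $\ve v_i\neq0$ for $i>0$. Every non-zero submodule therefore contains $v_0$, and $\lambda$ is recovered as the weight of $\ker\ve$.

In case (2), $\vf$ permutes the $v_i$ cyclically, so $Z_\chi(\lambda)$ is irreducible. It is isomorphic to $Z_\chi(\lambda')$ exactly when $\lambda'$ is a weight of $\ker\ve$. Regard $\lambda\in\bF_p$ as an integer between $0$ and $p-1$. Then $\ker\ve$ is spanned by $v_0$ and, if $\lambda\neq p-1$, by $v_{\lambda+1}$. Its weights are thus $\lambda$ and $-\lambda-2$, and these coincide only for $\lambda=p-1$.

In case (3), again with $0\leq\lambda\leq p-1$, each $v_i$ with $i\leq\lambda$ generates the module, while the $v_i$ with $i>\lambda$ span a submodule. This is the unique maximal submodule, and the quotient has dimension $\lambda+1$, which determines $\lambda$.
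\end{proof}

\end{document}
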